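\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\DeclareMathOperator{\wrap}{wrap}
\DeclareMathOperator{\life}{life}
\DeclareMathOperator{\dist}{dist}

\title{Multidimensional Lamplighter Groups Are Cayley Automatic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that $\Z_2\wr\Z^2$ is Cayley automatic. More generally, $A\wr H$ is Cayley automatic whenever $A$ is finite and $H$ is finitely generated and virtually abelian. The main tool is an encoding of nested words in which a synchronous automaton can add or remove one level of nesting. The same tool shows that Thompson's group $F$, the wreath product $\Z_2\wr\mathbb F_2$ and the finitely generated free metabelian groups are Cayley position--faithful linear--time computable: they have normal forms, not necessarily regular, on which synchronous automata compute multiplication by generators.
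\end{abstract}

\section{Introduction}

Can a finite automaton move a lamplighter around the plane? Kharlampovich, Khoussainov and Miasnikov \cite{KKM} call a group Cayley automatic if its elements can be named by the words of a regular language so that synchronous automata compute right multiplication by the generators. The lamplighter group $\Z_2\wr\Z$ is a basic example: one lists the lamps in order and marks the lamplighter. For $\Z_2\wr\Z^2$ this fails in two ways. The lamplighter has to jump between distant places in the list. Moreover, a Cayley automatic normal form has length at most linear in the word length, whereas quadratically many lamps are within reach.

For these reasons $\Z_2\wr\Z^2$, together with $\Z_2\wr\mathbb F_2$ and Thompson's group $F$, has served as a test case for models stronger than finite automata. In particular, Berdinsky, Elder and Kruengthomya \cite{BEK} introduced two extensions of the class of Cayley automatic groups. The smaller one, that of Cayley position--faithful (p.f.) linear--time computable groups, keeps the synchronous automata but gives up regularity of the normal forms. The larger one allows multiplication in polynomial time. They placed the three test groups in the larger class. We show that all three lie in the smaller class, and that $\Z_2\wr\Z^2$ needs no extension at all.

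\medskip
{\it Contribution and paper outline.}
Section~\ref{sec:prelim} fixes the definitions.

In Section~\ref{sec:wrap} we construct an automatic injection which wraps a word, possibly containing previously wrapped words, into a single word (Theorem~\ref{thm:wrap}). A regular language cannot exclude malformed inputs, and on these repeated wrapping may fail. The essential point is that the moment of failure does not depend on what surrounds the malformed part.

In Section~\ref{sec:memory} we introduce \emph{memories}, which store a word at each vertex of a graph and work correctly from every state in a regular language. Lemma~\ref{lem:nest} shows that a memory can be nested inside itself to unbounded depth. Using Whitney decompositions and induction on the dimension, we obtain a memory for the dyadic subcubes of $[0,1]^d$ (Theorem~\ref{thm:cubes}).

A state of a memory carries more information than the words stored in it. In Section~\ref{sec:main} we turn this surplus into the values of lamps along a ray. This gives the main result, Theorem~\ref{thm:main}: the group $A\wr\Z^d$ is Cayley automatic for every finite group $A$ and every $d$. Corollary~\ref{cor:va} replaces $\Z^d$ by any finitely generated virtually abelian group.

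In Section~\ref{sec:pf} we prove that $F$ is Cayley p.f.\ linear--time computable (Theorem~\ref{thm:F}), and that this class is closed under wreath products with $\Z^d$ and with free groups (Theorem~\ref{thm:pfwreath}). Section~\ref{sec:end} lists what remains open.

\medskip
{\it Related work.}
Wreath products $A\wr H$ with $A$ Cayley automatic were shown to be Cayley automatic for $H=\Z$ by Berdinsky and Khoussainov \cite{BK}, and for virtually cyclic $H$ by Berdinsky, Elder and Taback \cite{BET}. We know of no earlier example with $A\neq1$ and $H$ not virtually cyclic. (The higher rank lamplighter groups of \cite{BPT} are Diestel--Leader groups, a different family.) Representations of $\Z_2\wr\Z^2$ by nested stack automata and of $\Z_2\wr\mathbb F_2$ by pushdown automata appear in \cite{BK}. Elder and Taback \cite{ET} represented $F$ by one--counter automata. The closest result is due to Kruengthomya and Berdinsky \cite{KB}, who multiply in all three groups in linear time on a two--tape Turing machine.

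Our proofs borrow several known ideas. Navigating bracket sequences by means of blocks comes from succinct data structures \cite{Jac,MR}, and the repeated grouping of neighbouring blocks resembles \cite{MSU}. Recording erased data to keep a computation reversible goes back to Bennett \cite{Ben}. The frames of Section~\ref{sec:memory} are zippers in the sense of Huet \cite{Huet}, and the decomposition of a cube used there is Whitney's \cite{Whi}.

\section{Cayley Automatic Groups}\label{sec:prelim}

A relation on words is \emph{automatic} if a synchronous multi--tape automaton recognizes it. A partial function is automatic if its graph is.

\begin{definition}[\cite{BEK,KKM}]
Let $G$ be a group with a finite symmetric generating set $S$. It is \emph{Cayley p.f.\ linear--time computable} if there are a language $L$, a bijection $\psi:L\to G$ and automatic functions $f_s$, $s\in S$, such that $f_s(L)\subseteq L$ and $\psi(f_s(w))=\psi(w)s$ for all $w\in L$. It is \emph{Cayley automatic} if, in addition, $L$ can be chosen regular.
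\end{definition}

The first name reflects the fact that the automatic functions are those computed in linear time by position--faithful one--tape Turing machines \cite{CJSS}. An element of $A\wr H$ is a pair $(\Phi,p)$, where $\Phi:H\to A$ has finite support and $p\in H$. Right multiplication by $h\in H$ replaces $p$ by $ph$, and right multiplication by $a\in A$ replaces $\Phi(p)$ by $\Phi(p)a$.

We use two standard facts throughout.
\begin{itemize}
\item A relation first--order definable from automatic relations is automatic \cite{KN}. In particular an automatic injection has a regular image and an automatic inverse, and so changes length by a bounded amount.
\item A partial function which is computed by a nondeterministic finite transducer and changes length by a bounded amount is automatic \cite{FS}.
\end{itemize}
Thus we may apply length--preserving automatic functions to any number of marked factors of a word at once. We may apply arbitrary automatic injections to a bounded number of marked factors.

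Let $X$ be a regular language with a chosen \emph{default} element. A \emph{tape} over $X$ is a bi-infinite sequence of elements of $X$, almost all default, with one term scanned by a head. No origin is marked. We write it by listing, with separators, the shortest interval containing the head and all non-default terms. A \emph{stack} over $X$ is the one--sided analogue. Tapes form a regular language, and moving the head is an automatic permutation of it. Permutations act on the right.

\section{Automatic Wrapping of Words}\label{sec:wrap}

Let $\Gamma$ be a finite alphabet and $\circ$ a new letter. An \emph{annotated letter} is a letter of $\Gamma\cup\{\circ\}$ together with a symbol from an auxiliary finite alphabet. We shall define a regular language of nonempty words of annotated letters, called \emph{rows}. A \emph{mixed word} is a word
\[
 x=u_0y_1u_1\cdots y_ru_r,\qquad r\geqslant0,
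\]
where the $y_i$ are rows, $u_i\in\Gamma^*$, and $u_1,\dots,u_{r-1}$ are nonempty. Every row is a mixed word.

\begin{theorem}[Wrapping]\label{thm:wrap}
There are a regular language of rows and an automatic partial injection $\wrap$ from mixed words to rows with the following properties.
\begin{enumerate}[(a)]
\item The map $\wrap$ adds a letter $\circ$ at each end, and otherwise only adds or changes annotations.
\item Put $\life(x)=\sup\{s\mid \wrap^s(x)\text{ is defined}\}$. Then
\[
 \life(u_0y_1u_1\cdots y_ru_r)=\min_i\life(y_i),
\]
where the minimum is $\infty$ if $r=0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Failures cannot be avoided. An infinite regular language $Y$ has $\Theta(n^k\lambda^n)$ words of length at most $n$, for some $k$ and $\lambda$. The number of pairs of total length at most $n$ is larger by an unbounded factor. So there is no automatic injection $Y\#Y\to Y$.
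\end{remark}

The idea is to let each letter count how many times it has been wrapped. When the counters need more room, neighbouring letters merge into blocks which share one counter.

\subsection{Blocks and Rows}

Put $Q=10^4$ and write numbers in base $Q$. The letter $\theta$ ranges over the powers $Q^n$ with $n\geqslant4$.

A \emph{mark} is a positive integer all of whose digits after the four leading ones are zero. The \emph{phase} of $t\in\N$ is the number of marks not exceeding $t$. For $n\geqslant4$ the marks in $[Q^{n-1},Q^n]$ are spaced $Q^{n-4}$ apart. So for $t\geqslant Q^3$ the spacing at $t$ lies between $Q^{-4}t$ and $Q^{-3}t$, and multiplying $t$ by $Q$ adds $Q^4-Q^3$ to its phase. A finite automaton can compute the phase modulo $\mu=3Q^4$.

A \emph{block} is a nonempty interval of annotated letters, the first of which is marked as such. Each letter offers five \emph{slots}. A slot has room for one digit of each of several numbers, and for $100$ symbols of each of several \emph{logs}. Numbers are written from the left end of the block, least significant digit first. A log is a pushdown list of digits and symbols $\#$, which starts at the right end and grows to the left.

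Every block has a number called its \emph{age}, is flagged or unflagged, and is resting or working. A resting block also has one log and a \emph{stamp}, which is a number not exceeding its age. A working block has instead a state of the packing procedure described below. We impose three conditions on blocks:
\begin{itemize}
\item a flagged block has age in some $[2\theta,4\theta)$;
\item a working block is flagged and has age in some $[3\theta,4\theta)$;
\item a block of age less than $3Q^4$ is a single letter with empty log and stamp $0$.
\end{itemize}

A \emph{row} is a sequence of blocks of positive age, beginning and ending with a block of age $1$, such that:
\begin{enumerate}[(R1)]
\item the phases of the ages of neighbouring blocks differ by $0$ or $\pm1$ modulo $\mu$;
\item if one of two neighbouring blocks has age at most $2Q^4$, then their ages differ by at most $1$.
\end{enumerate}
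All these conditions are regular.

\medskip
{\it The packing procedure.}
It starts from two or three consecutive resting blocks, now regarded as one block. The age and flag of the first become those of the new block, and the procedure does not alter them. The log of the last becomes the main log. The inner boundaries, the other logs, the other ages and all the stamps stay in place on separate tracks. To \emph{record} a number is to push $\#$ on the main log and then move the digits of the number there one at a time. The procedure is as follows.
\begin{enumerate}[(i)]
\item For each other log, move its symbols one at a time to the main log, counting them, and record the count.
\item Record the other ages and all the stamps.
\item Move each inner boundary slot by slot to the right end, counting the steps. Erase it and record the count.
\item Move a marker slot by slot from the left end to the right end, and erase it. Record the number of original blocks. Check that the main log does not reach a slot used by the age.
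\end{enumerate}
Each elementary step is a length--preserving automatic partial function. It is undefined if a track overflows or the final check fails. At most ten numbers are recorded. On a block with $\ell$ slots the procedure takes between $\ell$ and $200\ell$ steps.

Every loop can be run backwards, because its beginning is recognized by a zero counter, by $\#$ on top of the log, or by the marker being at the left end. This defines an automatic backward step. We declare the forward step undefined on any malformed state where the backward step does not undo it. The forward step is then injective.

\subsection{The Wrapping Map}

To wrap a mixed word, add $\circ$ at each end, and turn every letter outside the rows into a block of age $0$. Then perform one \emph{tick}, which has five steps.
\begin{enumerate}
\item Add $1$ to the age of every block.
\item Every working block makes one step of the packing procedure. If this step is the last, the block becomes resting and copies its age to its stamp.
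\item From left to right, every block whose age is some $2\theta$ becomes flagged unless it has a flagged neighbour.
\item Every flagged block whose age is some $3\theta$ must be followed by one or two unflagged blocks and then a flagged block. It \emph{absorbs} these unflagged blocks and starts the packing procedure.
\item Every block whose age is some $4\theta$ must be flagged and resting. It becomes unflagged.
\end{enumerate}
The tick \emph{fails at} a block if one of these steps cannot be carried out for that block, or if afterwards (R1) or (R2) fails for it and a neighbour. In that case $\wrap$ is undefined.

The map is automatic and satisfies Theorem~\ref{thm:wrap}(a). It is injective because the steps can be undone in reverse order. The ages show where steps 5, 4 and 3 acted. Step 2 acted on the blocks which are working or have stamp equal to age. After step 1 is undone, the rows are the maximal runs of blocks of positive age.

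\subsection{Lifetimes}

It remains to prove Theorem~\ref{thm:wrap}(b). The \emph{evolution} of $x$ is the sequence $\wrap^s(x)$, as far as it is defined, and $s$ is the \emph{time}. A block keeps its identity until it is absorbed. Its \emph{lead}, defined as age minus time, is constant. The blocks of the rows of $x$ have positive lead, and all other blocks have lead at most $0$. Distances between blocks are counted in blocks.

Condition (R1) only compares phases modulo $\mu$. We first show that a true discrepancy cannot stay hidden for long.

\begin{lemma}\label{lem:sync}
If at time $s$ the younger of two neighbouring blocks has age $t\leqslant2s$, then their phases differ by at most $1$.
\end{lemma}

\begin{proof}
Call a pair of neighbours \emph{bad} if their phases differ by more than $1$. By (R2), both then have age greater than $2Q^4$. A tick changes the difference of phases by at most $1$. So by (R1) this difference stays in one set $k\mu+\{-1,0,1\}$ while the blocks remain neighbours.

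A bad pair with smaller age $t$ cannot have been neighbours during the last $\lceil t/10\rceil$ ticks. Indeed, throughout that period the older block would be at least $\mu-1$ marks ahead, so its age would be at least $Q^2t/2$. It would pass at most $Q^2$ marks, while the younger block passes at least $Q^3/10-1$. But these two numbers differ by at most $2$.

So if the pair in the lemma is bad, it was formed within the last $\lceil t/10\rceil$ ticks, when its left member absorbed the blocks in between. Just before that tick, the three or four blocks concerned contained a bad pair. Take the one nearest to the younger of our two blocks. Its smaller age $t'$ is at most $2t$, and at least $2t/5-1\geqslant\lceil t'/10\rceil$ ticks had elapsed. Its left member was either unflagged or about to absorb, so it had absorbed nothing during the last fifth of its age. This bad pair had therefore been neighbours for $\lceil t'/10\rceil$ ticks, a contradiction.
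\end{proof}

\begin{lemma}\label{lem:young}
Let $n\geqslant4$, and let $B$ be a block of lead at most $Q^{n-1}$. The following hold while the age of $B$ lies in $[Q^n/2,\,3Q^{n+1}/2)$.
\begin{enumerate}[(a)]
\item The lead of a neighbour of $B$ differs from that of $B$ by at most $6Q^{n-4}$.
\item After the flags are chosen at age $2Q^n$, the block $B$ belongs to a group consisting of a flagged block and one or two unflagged ones. This group merges when its first block has age $3Q^n$, and $B$ takes part in no other merger.
\item Once $B$ has age at least $3Q^n/2$, the next tick does not fail at $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sync}, at all the times considered, the blocks within distance $100$ of $B$ have ages within one percent of the age of $B$. So near $B$, steps 3, 4 and 5 occur only with $\theta=Q^n$.

Consider the blocks within distance $20$ of $B$ when $B$ has age $Q^n/2$. They are unflagged. By Lemma~\ref{lem:sync} their consecutive ages differ by less than $2Q^{n-4}$, so their leads are less than $2Q^{n-1}$. We claim that each has between $n+1$ and $Q^{n-1}$ slots, and that its log leaves at least $n$ slots untouched. For $n=4$ it is a single letter with empty log. For $n>4$ it has reached the ages $3Q^{n-1}$ and $4Q^{n-1}$ during the evolution. It passed step 5, so it ran the entire packing procedure between these ages. The running time bounds the number of slots from above. The final check leaves $n$ slots untouched, and the log is nonempty. This proves the claim.

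After step 3 has been applied to these blocks, no two neighbours are flagged and each unflagged block has a flagged neighbour. So consecutive flagged blocks are separated by one or two unflagged blocks. Step 4 therefore succeeds, and (a) and (b) follow.

A merged block has at most $3Q^{n-1}$ slots, so packing takes at most $600Q^{n-1}<Q^n$ steps. Every recorded number has at most $n+1$ digits. The room left in the main log at the end is thus at least
\[
 200n-10(n+2)\geqslant100(n+1)
\]
symbols. Hence no track overflows, the final check succeeds, and so does step 5.

Above $Q^n$ the marks are at least $Q^{n-3}$ apart, so (a) implies (R1) in the range of (c). Condition (R2) matters only for $n=4$ and before the mergers, when the differences of ages do not change.
\end{proof}

By (R2), no step other than step 1 occurs within distance $3$ of a block of age less than $3Q^4/2$. So no tick fails at such a block. We deduce the following, for $n\geqslant4$.

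\begin{quote}
$(*)$ At a time in $[Q^n,Q^{n+1}]$, let $B$ have lead at most $Q^{n-2}$. Then the leads of its neighbours differ from its own by at most $6Q^{n-4}$, and the next tick does not fail at $B$.
\end{quote}
To see this, use (R2) for small ages, and otherwise apply the relevant part of Lemma~\ref{lem:young} with the largest exponent $n'\leqslant n$ that the age of $B$ permits. The hypothesis on the lead holds if $n'\geqslant n-1$. If $n'<n-1$, the lead is negative.

\begin{proof}[Proof of Theorem~\ref{thm:wrap}(b)]
We compare the evolution of $x$ with those of $y_1,\dots,y_r$ for as long as all are defined. Say that they \emph{agree above $b$} if the blocks of lead greater than $b$ in the evolution of $x$ are exactly those in the evolutions of the $y_i$. This means that each such block lies within the letters of some $y_i$, and has the same letters and the same content in both evolutions.

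Until time $Q^4$ they agree above $0$, because only step 1 occurs within distance $3$ of the ends of the $y_i$. Now suppose that at time $Q^n$ they agree above $b=Q^{n-4}$, and put $b'=Q^{n-3}$. We show that they agree above $b'$ until time $Q^{n+1}$.

First consider the times up to $5Q^n/2$, and a maximal run of blocks of lead greater than $b$. By $(*)$, the blocks within distance $3$ of either end have leads in $[-Q^{n-2},Q^{n-2}]$. By Lemma~\ref{lem:young} they do not merge in this period. The block just outside an end is younger than the block just inside, so it is still unflagged when step 3 is applied to the latter. Hence nothing outside the run affects it, and agreement above $b$ persists.

Next consider the times from $5Q^n/2$ to $Q^{n+1}$. If a block has lead in $(b',Q^{n-2}]$, then by $(*)$ all blocks within distance $3$ of it have lead greater than $b$. By Lemma~\ref{lem:young}(b), their contents at time $5Q^n/2$ determine its history during this period. That history is thus the same in both evolutions. If a block has lead greater than $Q^{n-2}$, then by $(*)$ all blocks within distance $6$ of it always have lead greater than $b'$. Such blocks therefore agree too, by induction on time, and from left to right within step 3. This proves agreement above $b'$.

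Finally, suppose that all the evolutions reach time $s$, and that one of them fails at a block $B$ on the next tick. If $s\in[Q^n,Q^{n+1})$ with $n\geqslant4$, then $B$ has lead greater than $Q^{n-2}$ by $(*)$. If $s<Q^4$, then its lead is greater than $10$. In both cases the blocks within distance $6$ of $B$ lie in the range of agreement, and the argument above shows that the tick treats them alike in both evolutions. So the evolution of $x$ fails on this tick if and only if that of some $y_i$ does. If $r=0$, no block has positive lead and no failure occurs.
\end{proof}

\section{Memories}\label{sec:memory}

Let $\Gamma$ and $\Pi$ be disjoint finite alphabets. The maximal nonempty factors over $\Pi$ of a word over $\Gamma\cup\Pi$ are its \emph{entries}. Its \emph{skeleton} is obtained by replacing each entry by a symbol $\square$. Let $\G$ be a connected graph with a regular vertex set $V$ and an automatic edge relation.

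\begin{definition}[Memory]
A \emph{memory} for $\G$ consists of a set of skeletons and finitely many permutations of it which preserve the number of symbols $\square$. For every $\Pi$, let $M$ be the set of words with these skeletons, called \emph{states}. The permutations, called \emph{moves}, act on $M$ by keeping the sequence of entries. We require the following for every $\Pi$.
\begin{enumerate}[(M1)]
\item The language $M$ is regular, the moves are automatic, and some state $m_0$ has no entries. In each state a finite automaton locates, from the letters of $\Gamma$ alone, a gap between two consecutive such letters. This gap holds a possibly empty word over $\Pi$, the \emph{current entry}. Overwriting it by any word over $\Pi$ gives a state.
\item Each directed edge of $\G$ is labelled by a move, and the edges with a given label form an automatic relation. The product of the labels along any closed path is the identity.
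\item Fix a base vertex $o$. To \emph{write at $v$} is to move from $o$ to $v$, overwrite the current entry by a given word, and move back. Writings at distinct vertices commute.
\end{enumerate}
\end{definition}

The choice of $o$ is immaterial, and \emph{reading at $v$} is defined in the same way. A word is read at $v$ exactly when writing it at $v$ fixes the state. So by (M3), writing at one vertex does not change what is read at another. In particular two distinct vertices never read the same occurrence of an entry.

\subsection{Nesting a Memory}

Consider the tree $V^*$ of finite sequences of vertices of $\G$. A \emph{configuration} is a pair $(\nu,f)$. Here $\nu=v_1\cdots v_k\in V^*$, and $f:V^*\to V$ equals $o$ almost everywhere and satisfies $f(v_1\cdots v_{i-1})=v_i$ for $1\leqslant i\leqslant k$. Thus every point of the tree has its own copy of $\G$ and remembers a position in it. There are three kinds of \emph{operations}:
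\begin{itemize}
\item move $f(\nu)$ along an edge of $\G$;
\item \emph{enter}, replacing $\nu$ by $\nu f(\nu)$;
\item \emph{exit}, deleting the last term of $\nu$.
\end{itemize}
Every configuration can be reached from the initial one, in which $\nu$ is empty and $f=o$.

\begin{lemma}[Nesting]\label{lem:nest}
Suppose that $\G$ has a memory $M$. Then there is a system $W$ of states and moves satisfying (M1), with one move for each move of $M$ and two mutually inverse moves for enter and exit, such that the following holds. Take any sequence of operations leading from the initial configuration back to it, interspersed with overwritings of the current entry. The resulting map $W\to W$ depends only on the set of points $\nu$ at which something was written and on the last word written at each.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:wrap} to the alphabet of $M$ enlarged by the letters $[$, $]$, $|$ and $\star$. We allow entries over $\Pi$ between the letters of mixed words and rows, and let $\wrap$ skip them. By part (a) of that theorem it remains an automatic injection, and part (b) is unaffected.

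\medskip
{\it Nodes.}
Put $x_0=[\,]m_0$ and $y_0=\wrap(x_0)$. Both have infinite life. A \emph{node} is either the letter $\star$ or a mixed word $[\pi]m$. Here $\pi\in\Pi^*$, and $m$ is a state of $M$, over a larger alphabet of entries, whose entries are lists of rows $y_1|\cdots|y_r$ with $y_r\neq y_0$. Nodes form a regular language. A row is \emph{readable} if it is the image of a node under $\wrap$. This is also a regular condition.

\medskip
{\it Frames.}
A \emph{frame} is a word $u\langle x\rangle v$ whose \emph{centre} $x$ is a node, where $u$ does not contain the letter $\rangle$ and $v$ does not contain the letter $\langle$. The brackets need not balance.

A frame with $x\neq\star$ is \emph{opened} as follows. If the current list of $x$ has no readable row, append $y_0$ to it. Now write $x=u'yv'$, where $y$ is the first readable row of that list. The result is
\[
 u\,\langle\, u'\,\langle\,\wrap^{-1}(y)\,\rangle\, v'\,\rangle\, v .
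\]
Opening is an automatic injection. To undo it, wrap the centre, remove the innermost brackets, and delete $y_0$ if it ends the list. Call the frames in the image \emph{closable}. If the first readable row of a list is replaced by another readable row, the new row is still the first readable one. Hence
\begin{equation}\label{eq:closable}
 u\langle x\rangle v\text{ is closable}\iff u\langle x_0\rangle v\text{ is closable and }\life(x)\geqslant1 .
\end{equation}

\medskip
{\it States.}
When a frame cannot be closed, we shall set it aside and let a $\star$ in another frame stand for it. Formally, a state of $W$ is a tuple $(S;e_1,\dots,e_r)$ with $r\geqslant1$, such that:
\begin{itemize}
\item $S$ is a stack of closable frames, each with centre $\star$ and no other $\star$;
\item the $e_i$ are frames with centre different from $\star$, and $e_2,\dots,e_r$ are not closable;
\item each of $e_1,\dots,e_{r-1}$ contains exactly one $\star$, annotated or not, and $e_r$ contains none.
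\end{itemize}
The default term of $S$ is obtained by opening $\langle x_0\rangle$ and replacing the centre by $\star$. We write a state as a concatenation with separators, with the top of $S$ next to $e_1$. If $[\pi]m$ is the centre of $e_1$, then the current entry is $\pi$ and the moves of $M$ act on $m$.

To enter, open $e_1$. If the new centre is $\star$, push the opened frame on $S$, so that $e_2$ becomes the first frame. This is a permutation of $W$. A state whose first frame is closable has a unique preimage, obtained by closing that frame. Any other state has a unique preimage, obtained by popping a frame from $S$, closing it and placing it first. We define exit as the inverse of enter. These maps are automatic, depend only on skeletons and keep the sequence of entries. So (M1) holds.

\medskip
{\it Visits.}
A \emph{visit} is a sequence of moves and overwritings in which the enters and exits are balanced like brackets. Apply a visit to a state with $e_1=u\langle x\rangle v$. We claim that:
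\begin{enumerate}[(i)]
\item it neither changes nor depends on $S$, $u$ and $v$;
\item it preserves $\life(x)$ and the number of letters $\star$ in $x$;
\item if $x$ contains no $\star$, it neither changes nor depends on $e_2,\dots,e_r$.
\end{enumerate}
Moves of $M$ and overwritings do not change the rows of $x$, so for them the claim follows from Theorem~\ref{thm:wrap}(b). By induction it remains to treat an \emph{excursion}: enter, make a visit $\alpha$ for which the claim holds, and exit. Let $x'$ be the centre of the opened frame.

If $x'\neq\star$, then $\alpha$ turns $x'$ into a node $x''$ with the same life. By \eqref{eq:closable} the exit closes the frame. The net effect on $x$ is to replace the row $\wrap(x')$ by $\wrap(x'')$, up to inserting or deleting $y_0$. These two rows have the same life, so Theorem~\ref{thm:wrap}(b) shows that $\life(x)$ is preserved.

If $x'=\star$, then $\alpha$ acts with $e_2$ as the first frame and preserves the life of its centre. By \eqref{eq:closable} this frame is still not closable. So the exit pops $S$ and restores $x$. In both cases the claim follows.

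Thus an excursion reads and rewrites only the current list of $x$ and, if this list contains $\star$, the frames $e_2,\dots,e_r$. Of two lists read at distinct vertices of $\G$, at most one contains $\star$. By (M3), excursions made at distinct vertices commute. They also commute with overwriting $\pi$.

We now show that the effect of a visit which starts in the initial configuration depends only on the final $f$ and the last writings. We use induction on the depth of nesting. By (M2) and the commutation just proved, we can gather the excursions made at each vertex $v$ into one, since exit followed by enter is the identity. Let $\alpha_v$ be the visit inside it, empty if there were none. The whole visit then amounts to the last writing at the root, these commuting excursions, and a move from $o$ to the final position at the root. The induction hypothesis applies to each $\alpha_v$. This proves the lemma.
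\end{proof}

\subsection{Dyadic Cubes}

We identify a word of length $n$ over $\{0,1\}^d$ with a closed dyadic subcube $R$ of $[0,1]^d$ of side $|R|=2^{-n}$. Its $d$ tracks are the binary expansions of its \emph{coordinates}, which lie in $\{0,\dots,2^n-1\}$. The \emph{parent} of a cube is obtained by deleting its last letter. Let $\D_d$ be the graph on these cubes in which each cube is adjacent to its parent and to the other cubes of the same size that it meets. The graph $\D_0$ is a ray.

\begin{theorem}[Memory for dyadic cubes]\label{thm:cubes}
For every $d\geqslant0$ the graph $\D_d$ has a memory.
\end{theorem}

\begin{proof}
For $\D_0$ take a tape over $\Pi^*$. Let $d\geqslant1$ and suppose that $\D_{d-1}$ has a memory.

\medskip
{\it Cubes near the boundary.}
Let $\G$ be the subgraph of $\D_d$ spanned by the unit cube $o$ and the cubes whose parent meets the boundary of $o$. A cube $R\in\G$ of length $n$ has, for some $i$, its $i$th coordinate equal to $0$, $1$, $2^n-2$ or $2^n-1$. Number these $4d$ possibilities by $\Z/4d$, and let $\tau(R)$ be the first that applies. For $\tau\in\Z/4d$ let $p_\tau:\G\to\D_{d-1}$ delete the corresponding track $i$. This map sends adjacent cubes to equal or adjacent cubes. Moreover, $R$ is determined by $\tau(R)$ and $p_{\tau(R)}(R)$.

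Take $4d$ copies of the memory for $\D_{d-1}$, numbered cyclically, with one copy selected to supply the current entry. Along an edge $(R,R')$, for each $\tau$, move the copy at offset $\tau-\tau(R)$ from the selected one from $p_\tau(R)$ to $p_\tau(R')$. Then advance the selection by $\tau(R')-\tau(R)$. This is a memory for $\G$. Let $W$ be given by Lemma~\ref{lem:nest}.

\medskip
{\it The configuration of a cube.}
We use the $\ell^\infty$ metric. For a cube $P$, let $\G(P)$ be the rescaled copy of $\G$ in $P$. The \emph{Whitney cubes} of $P$ are the cubes of $\G(P)$ which do not meet $\partial P$. They are the maximal dyadic subcubes of $P$ which miss $\partial P$. Every $S\in\G(P)$ satisfies $\dist(S,\partial P)\leqslant|S|$, with equality for Whitney cubes.

A cube is \emph{principal} if it is $o$ or a Whitney cube of a principal cube. Rescaling each principal cube relative to its predecessor identifies the principal cubes with a subtree of $V^*$. The principal cubes containing a cube $R$ form a chain $o=P_0\supset\dots\supset P_k$, and $R$ meets $\partial P_k$. Let $\nu_R\in V^*$ be the sequence $P_1,\dots,P_k,R$, with each term rescaled in the same way. The map $R\mapsto\nu_R$ is injective.

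For a principal cube $N$ define $f_R(N)\in\G(N)$ as follows.
\begin{itemize}
\item If $R\subseteq N$, it is the smallest cube of $\G(N)$ containing $R$.
\item Otherwise let $S$ be the smallest dyadic cube which contains $R$ and meets $N$. If $|S|<|N|$, then $f_R(N)$ is the lexicographically first subcube of $N$ of side $|S|$ which meets $S$. If $|S|\geqslant|N|$, then $f_R(N)=N$.
\end{itemize}
On the rest of $V^*$ put $f_R=o$. We make three observations, in which all bounds depend only on $d$. We use the fact that two cubes of $\G(N)$ of comparable side, whose distance is at most comparable to that side, are at bounded distance in the graph $\G(N)$. This holds because $\G(N)$ contains the parents of its proper subcubes.

\smallskip
(1) The side of $f_R(N)$ is comparable to
\[
 \min\{\,|N|,\ |R|+\dist(R,\partial N)\,\}.
\]
Indeed, in the first case $f_R(N)$ is $R$ or a Whitney cube. In the second case either $S=R$, or a cube of side $|S|/2$ contains $R$ and misses $N$, so that $\dist(R,N)\geqslant\min\{|S|/2,|N|\}$. Also, unless $f_R(N)=N$, the cube $f_R(N)$ is within distance $|f_R(N)|$ of $R$. It follows that for adjacent $R,R'$ the cubes $f_R(N)$ and $f_{R'}(N)$ are at bounded distance in $\G(N)$.

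\smallskip
(2) Let $N$ be a Whitney cube of a principal cube $P$, with $R\not\subseteq N$ and $f_R(N)\neq N$. Then $S$ meets $N$ and $|S|\leqslant|N|/2$. So $R\subseteq P$ and $|N|/2\leqslant\dist(R,\partial P)\leqslant3|N|$. Thus $P$ is one of the $P_i$, and by (1) the cube $N$ is at bounded distance from $f_R(P)$ in $\G(P)$. As $\G$ has bounded degree, there are boundedly many such $N$ for each $P_i$. In particular $(\nu_R,f_R)$ is a configuration.

\smallskip
(3) Let $R'$ be adjacent to $R$. Every $P_i$ with $i<k$ contains $R$ in its interior, and so contains $R'$. Hence, if $P_j$ is the last principal cube containing both, each of the two chains has at most one term after $P_j$. For $i<j$ we have $f_R(P_i)=f_{R'}(P_i)=P_{i+1}$. If $i\leqslant j-2$ and $N\neq P_{i+1}$ is a Whitney cube of $P_i$, then $P_{i+2}$ contains $R$ and $R'$ and misses $N$. So the cube $S$ is the same for both, and $f_R(N)=f_{R'}(N)$.

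\medskip
{\it The moves.}
Let $R,R'$ be adjacent. By (2) and (3), the functions $f_R$ and $f_{R'}$ can differ only at $P_j$ and at Whitney cubes of $P_{j-1}$, of $P_j$ and of the at most two further terms of the chains. Each Whitney cube concerned is at bounded distance from the position of $f_R$ or $f_{R'}$ in its predecessor. By (1), each difference is bounded. So a bounded number of operations leads from $(\nu_R,f_R)$ to $(\nu_{R'},f_{R'})$: exit to $P_{j-1}$ (or to $P_0$ if $j=0$), visit the cubes concerned and correct their positions, and enter to $\nu_{R'}$.

The principal cubes form a regular language. They are the concatenations of words each of which ends as soon as all its tracks contain both digits. Inclusion, intersection and comparison of sizes are automatic relations on cubes. So are the relation $S\in\G(N)$ and the labels of the edges of $\G(N)$. Hence $f_R(N)$ is an automatic function of $(R,N)$. For a fixed word in the moves of $W$, it is therefore a first--order property of $(R,R')$ that this word labels a sequence of operations as above. Label the edge $(R,R')$ by the first word of bounded length with this property.

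Lemma~\ref{lem:nest} now gives (M2). It also gives (M3), since $R\mapsto\nu_R$ is injective.
\end{proof}

\section{Lamplighter Groups over $\Z^d$}\label{sec:main}

\begin{theorem}[Main theorem]\label{thm:main}
For every finite group $A$ and every $d\geqslant1$, the group $A\wr\Z^d$ is Cayley automatic.
\end{theorem}

The case $d=1$ is known \cite{BK}, so let $d\geqslant2$ and $k=|A|\geqslant2$. We cut the orthant $\N^d$ into finite shells and give each shell its own memory. None of these memories is needed while the lamplighter is in the opposite orthant. There we let the walk drive a reversible program which empties them, and we declare the surplus information produced by the program to be the values of lamps on the diagonal.

\subsection{The Program}

Identify $A$ with the digits $0,\dots,k-1$, where $0$ is the identity. Represent $0$ by the empty word and the other digits by one--letter entries. Let $M$ be the set of states of the memory for $\D_d$ whose entries are of this form, with the unit cube as base vertex. It is an infinite regular language. List it as $m_0,m_1,\dots$, with $m_0$ first and the rest in length--lexicographic order.

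Put $X=M\times\N$, with $\N$ written in base $k$ and with default element $(m_0,0)$. Define an automatic permutation $\beta$ of $X$ by
\[
 (m_0,b)\mapsto(m_0,2b),\qquad (m_1,b)\mapsto(m_0,2b+1),\qquad (m_{i+1},b)\mapsto(m_i,b)\quad(i\geqslant1).
\]
Let $\Omega$ be the regular language of pairs consisting of a tape over $X$ and a tape over $A$. We number the cells of the $X$--tape from the initial position of its head. If $(m,b)$ is the scanned cell, we have two further automatic permutations of $\Omega$.
\begin{itemize}
\item \emph{Swap}: exchange the current entry of $m$ with the scanned digit of the $A$--tape, and move the $A$--head to the right.
\item \emph{Emit}: replace $b$ by $\lfloor b/k\rfloor$, and insert the digit $b\bmod k$ just left of the $A$--head.
\end{itemize}

Put $K=2^{d+1}$, and identify the base $K$ digits $1,\dots,2^d$ with the letters of $\{0,1\}^d$. For $0\leqslant u<K^n$, let $c(u)\in\D_d$ be the longest prefix of the $n$--digit expansion of $u$ which consists of such letters. Neither $0$ nor $K-1$ is a letter. So $c(u)$ and $c(u+1)$ are equal or adjacent, and $c(0)=c(K^n-1)$ is the unit cube. Each cube of length $n$ equals $c(u)$ for exactly one $u$.

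For $t\geqslant1$ write $t=aK^n+u$ with $1\leqslant a<K$ and $0\leqslant u<K^n$. Define a permutation $I_t$ of $\Omega$ as follows, using sets $R_n$ specified below.
\begin{enumerate}[(i)]
\item If $a=1$: swap, provided that $c(u)$ has length $n$ and its vector of coordinates lies in $R_n$. Then, if $u+1<K^n$, move the scanned memory from $c(u)$ to $c(u+1)$.
\item If $a\in\{2,3\}$ and $u\in\{1,K,\dots,K^{n-1}\}$: apply $\beta$ to the scanned cell, emit, and move the $X$--head to the left.
\item If $a\in\{4,5\}$ and $u\in\{1,K,\dots,K^{n-1}\}$, or if $a=6$ and $u=0$: emit, and move the $X$--head to the right.
\item Otherwise do nothing.
\end{enumerate}
Let $E$ be the set of those $t$ which fall under (ii) or (iii). Put
\[
 \Delta=\{(t,\dots,t)\mid t\in E\},\qquad Z=\{(j,0,\dots,0)\mid j\geqslant0\}.
\]
These sets are disjoint because $d\geqslant2$. Finally let $R_0=\varnothing$ and, for $n\geqslant1$,
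\[
 R_n=\{p\in\N^d\mid 2^{n-1}\leqslant\max_ip_i<2^n\}\setminus(\Delta\cup Z).
\]

We call the interval $K^n\leqslant t<K^{n+1}$ \emph{epoch $n$}. It begins with the $X$--head at cell $n$, which has not been touched before. First comes a \emph{sweep}, which exchanges the values stored at the cubes corresponding to $R_n$ with the next $|R_n|$ digits of the $A$--tape. The head then walks to cell $-n$ and back to cell $n+1$, emitting at every step. There are finitely many different $I_t$. Since $K$ is a power of $2$, a finite automaton can determine $I_t$ from the binary expansion of $t$.

\subsection{The Normal Form}

We define a permutation $\gamma(p)$ of $\Omega$ for each $p\in\Z^d$. Put $r=\max_ip_i$. If $r<0$, let
\[
 \gamma(p)=I_1I_2\cdots I_{-1-r}.
\]

Suppose that $r\geqslant0$. Write $\ell(j)$ for the number of binary digits of $j$, with $\ell(0)=0$. For $n\geqslant1$, take the cube of length $n$ whose vector of coordinates is the coordinatewise nearest one to $p$. Let $\delta$ be the distance from $r$ to $[2^{n-1},2^n-1]$. If $\delta=0$, let $\varphi_n(p)$ be this cube. Otherwise obtain $\varphi_n(p)$ from it by deleting its last $\ell(\delta)+2$ letters, or all its letters if there are fewer. Then $\varphi_n(p)$ is the unit cube unless $r>0$ and $|n-\ell(r)|\leqslant1$. The permutation $\gamma(p)$ does three things:
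\begin{itemize}
\item it moves the memory in each cell $n\geqslant1$ from the unit cube to $\varphi_n(p)$;
\item it moves the $X$--head to cell $\ell(r)$;
\item it moves the $A$--head $r$ places to the left.
\end{itemize}

\begin{lemma}\label{lem:increments}
For adjacent $p,p'\in\Z^d$, the permutation $\gamma(p)^{-1}\gamma(p')$ belongs to a fixed finite set of automatic permutations. A finite automaton can determine it from the binary expansions of $p$ and $p'$.
\end{lemma}

\begin{proof}
We have $\gamma(p)=1$ when $r\in\{-1,0\}$. So if $p$ or $p'$ has all coordinates negative, the permutation is the identity or some $I_t^{\pm1}$.

Otherwise each head moves by at most one place, and only cells within distance $2$ of the $X$--head change. For these, $\varphi_n(p)$ and $\varphi_n(p')$ are at distance at most $4$ in $\D_d$, and by (M2) we may move along any short path between them. The cubes on such a path are given by segments of the binary expansions of vectors which depend automatically on $p$ and $p'$. Regular languages are closed under reversal, so the labels of the path are regular properties of $(p,p')$.
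\end{proof}

Put $\Delta'=\{(-1-t,\dots,-1-t)\mid t\in E\}$ and $U=(\N^d\setminus\Delta)\cup\Delta'$. For $p\in U$ and $\omega\in\Omega$, define the \emph{lamp at $p$} to be the following digit of $\omega\gamma(p)$:
\begin{itemize}
\item the current entry of the scanned memory, if $p$ lies in some $R_n$;
\item the digit just left of the $A$--head, if $p\in Z\cup\Delta'$.
\end{itemize}
Denote its value by $\Phi_\omega(p)$.

\begin{lemma}\label{lem:bijection}
The map $\omega\mapsto\Phi_\omega$ is a bijection from $\Omega$ onto the finitely supported functions $U\to A$. Changing the lamp at $p$ in $\omega\gamma(p)$ changes $\Phi_\omega$ only at $p$.
\end{lemma}

\begin{proof}
The values on $Z$ are the digits of the initial left half of the $A$--tape. The program neither reads nor changes them. The values on $\Delta'$ are the emitted digits.

Cut the right half of the $A$--tape into consecutive pieces of lengths $|R_1|,|R_2|,\dots$. The sweep of epoch $n$ takes cell $n$ and piece $n$ to a list of digits and a new content of cell $n$. By (M3), this list is the restriction of $\Phi_\omega$ to $R_n$. Thus the sweep is a bijection $X\times A^{R_n}\to A^{R_n}\times X$, and it sends default data to default data.

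Now consider any cell, after its sweep if it has one. The operations applied to it form a fixed sequence, which eventually repeats the pattern $\beta$, emit, emit. Each is a bijection $X\to X$ or $X\to A\times X$, and fixes $(m_0,0)$, with output $0$ in the second case. Every element of $X$ eventually becomes $(m_0,0)$. Indeed, its first component reaches $m_0$, and after that each repetition replaces $b$ by $\lfloor2b/k^2\rfloor\leqslant b/2$. So the digits emitted by the cell are almost all $0$. Running the operations backwards from $(m_0,0)$ shows that every such sequence of digits is emitted by exactly one element of $X$. Taking all the cells together proves the first statement.

Changing the lamp at $p\in R_n$ is a writing in cell $n$. It does not change the other readings, and it is overwritten during the sweep. So it affects no other value. The case $p\in Z$ is clear. If $p\in\Delta'$, we change the digit just emitted. The values on $Z$, and the digits swapped out or emitted earlier, are the other digits to the left of the $A$--head. These remain the same, and the rest of the program does not read the changed digit.
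\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Sigma$ be the group of order $2^d$ generated by the reflections $p_i\mapsto-1-p_i$. The product of all these reflections exchanges $\Delta$ and $\Delta'$. Hence the images of $U$ under $\Sigma$ partition $\Z^d$. They are regular sets in binary notation, as are $Z$ and $\Delta'$.

Let $L$ be the regular language of all tuples $(p,(w_\sigma)_{\sigma\in\Sigma})$, with $p\in\Z^d$ in binary and $w_\sigma\in\Omega$, written as concatenations with separators. Given such a tuple, put $\omega_\sigma=w_\sigma\gamma(\sigma p)^{-1}$. For $q\in\Z^d$ put $\Phi(q)=\Phi_{\omega_\sigma}(\sigma q)$, where $\sigma$ is the unique element with $\sigma q\in U$. Let $\psi$ send the tuple to $(\Phi,p)$. By Lemma~\ref{lem:bijection}, $\psi:L\to A\wr\Z^d$ is a bijection.

Multiplication by a generator of $\Z^d$ replaces $p$ by an adjacent point $p'$ and applies $\gamma(\sigma p)^{-1}\gamma(\sigma p')$ to each $w_\sigma$. This is automatic by Lemma~\ref{lem:increments}. By Lemma~\ref{lem:bijection}, multiplication by $a\in A$ multiplies one digit by $a$, namely the lamp at $\sigma p$ in the word $w_\sigma$ for which $\sigma p\in U$. This is automatic as well.
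\end{proof}

\begin{corollary}\label{cor:va}
If $A$ is finite and $H$ is finitely generated and virtually abelian, then $A\wr H$ is Cayley automatic.
\end{corollary}

\begin{proof}
We may assume that $H$ is infinite. Let $\Z^d$ be a normal subgroup of finite index $j$ in $H$. Its preimage in $A\wr H$ is isomorphic to $A^j\wr\Z^d$. A finite extension of a Cayley automatic group is Cayley automatic \cite[Theorem~10.1]{KKM}.
\end{proof}

\section{Cayley Position--Faithful Linear--Time Computable Groups}\label{sec:pf}

When the normal forms need not be regular, the preceding constructions apply to more groups.

\begin{theorem}[Thompson's group]\label{thm:F}
The group $F$ is Cayley p.f.\ linear--time computable.
\end{theorem}

\begin{proof}
The elements of $F$ correspond to reduced pairs $(T,T')$ of finite binary trees with equally many leaves \cite{CFP}. Label the $i$th leaf of $T'$ by the number of carets of $T$ whose leftmost descendant is the $i$th leaf of $T$. The labels determine $T$. Adding a caret to both trees replaces a leaf labelled $a$ by a caret with leaves labelled $a+1$ and $0$. The pair is reduced exactly when $T'$ has no caret of this form.

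Encode a leaf labelled $a$ by $\wrap(\bullet^{a+1})$. Encode a tree whose two subtrees have codes $y$ and $y'$ by $\wrap(y|y')$. By Theorem~\ref{thm:wrap}(b) and induction, all codes are defined and have infinite life. Since $\wrap$ is injective, the code of the labelled tree $T'$ is a normal form for $F$.

Each standard generator, and its inverse, is a pair of trees with at most three carets each. To multiply by it, we add carets to $T'$ until its top part is the first of these trees. We replace this part by the second tree, keeping the subtrees below it in the same order, and then reduce. The subtrees below are already reduced, so only carets of the top part can cancel. All this takes a bounded number of applications of $\wrap^{-1}$ and $\wrap$ to marked factors, together with regular tests and bounded changes to labels and separators. So it is an automatic function.
\end{proof}

\begin{theorem}[Wreath products]\label{thm:pfwreath}
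If $A$ is Cayley p.f.\ linear--time computable, then so are $A\wr\mathbb F_r$ and $A\wr\Z^d$ for all $r$ and $d$.
\end{theorem}

\begin{proof}
After changing at most two normal forms, we may assume that the empty word represents the identity of $A$. Use the normal forms of $A$ as entries. Multiplication by a generator of $A$ changes their lengths by a bounded amount, so it can be applied automatically to a current entry.

If $2^d\geqslant2r$, then writing reduced words over $\{0,1\}^d$ embeds the Cayley graph of $\mathbb F_r$ in $\D_d$. Represent $(\Phi,p)$ by $p$ together with the state obtained from $m_0$ by writing the values of $\Phi$ and moving to $p$. By (M2) and (M3) this is well defined and injective, and multiplication by generators is automatic.

For $\Z^d$ use one tape of memories for each orthant, moved by $\gamma$ as in Section~\ref{sec:main}. Omit the $A$--tape, and put $\gamma(p)=1$ when all coordinates of $p$ are negative. Store the lamp at every $p\in\N^d$ in cell $n=\ell(\max_ip_i)$, at the cube of length $n$ with coordinates $p$. Represent $(\Phi,p)$ as before, starting from the default tapes. The proof of Lemma~\ref{lem:increments} shows that multiplication is automatic.
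\end{proof}

\begin{corollary}
Finitely generated free metabelian groups are Cayley p.f.\ linear--time computable.
\end{corollary}

\begin{proof}
The free metabelian group of rank $d$ embeds in $\Z^d\wr\Z^d$ \cite{Mag}, and the class is closed under taking finitely generated subgroups \cite{BEK}.
\end{proof}

By \cite[Theorems~1 and~2]{BEK}, all the normal forms constructed here have length at most linear in the word length, and can be computed in quadratic time on a one--tape Turing machine.

\section{Conclusion}\label{sec:end}

We have shown that lamplighter groups with finite lamps over finitely generated virtually abelian groups are Cayley automatic. We have also shown that synchronous automata suffice for multiplication in $F$, $\Z_2\wr\mathbb F_2$ and $\Z\wr\Z^2$, but we have not decided whether these three groups are Cayley automatic. For the last two, the memories of Section~\ref{sec:memory} are available, and what is missing is an analogue of Lemma~\ref{lem:bijection}. For $F$ one would also need a way to handle malformed rows which respects the relations of the group.

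\end{document}
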